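\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\StMod}[1]{\mathsf{StMod}(#1)}
\newcommand{\thick}[1]{\mathsf{Thick}\langle #1 \rangle}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\up}{{\uparrow}}
\newcommand{\iso}{\cong}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Ghost numbers of dihedral groups without strings and bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Wang determined the ghost number of the group algebra of a
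dihedral group at every prime. At the prime $2$, their upper bound depends on
the classification of modules into strings and bands. We give a short proof of
the whole theorem, over an arbitrary field, in which the only normal form used
is that of a nilpotent matrix. We also recover their results on the simple and
strong ghost numbers of dihedral groups at the prime $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

This paper is an elementary computation of the ghost numbers of the dihedral
groups. To define this invariant, let $G$ be a finite group and $k$ a field of
characteristic $p$ dividing $|G|$. Setting to zero the maps of $kG$-modules
which factor through projectives produces a triangulated category $\StMod{kG}$,
on which Tate cohomology is the functor $\hH^i(G,-) = \sHom(\Omega^i k,-)$.
A \dfn{ghost} is a map that this functor kills in every degree. Write $\thick k$
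for the smallest thick subcategory containing the trivial module. The
\dfn{ghost number} of $kG$ is the least $r$ for which all composites of $r$
ghosts between objects of $\thick k$ vanish. It equals $1$ exactly when the
analogue of Freyd's generating hypothesis~\cite{Freyd} is true for $kG$.
Chebolu, Christensen and Min\'a\v{c}~\cite{CCM} introduced the ghost number for
$p$-groups and found its value for the cyclic ones. Christensen and Wang went on
to treat the dihedral $2$-groups in~\cite{CW1}, and then all dihedral groups
in~\cite{CW2}.

\begin{thm}[Christensen and Wang {\cite[Theorem~5.7]{CW2}}]\label{th:main}
Let $D_{2n}$ be the dihedral group of order $2n$, where $n \geq 1$. Let $k$ be a
field of characteristic $p$ dividing $2n$, and let $m$ be the largest power of
$p$ dividing $n$. Then
\[
\text{ghost number of } kD_{2n} =
\begin{cases}
\lfloor m/2 \rfloor     & \text{if $p$ is odd,}\\
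\lfloor m/2 \rfloor + 1 & \text{if $p = 2$.}
\end{cases}
\]
\end{thm}

For odd $p$, the proof in~\cite{CW2} compares ghosts with simple ghosts, analyses
the projective modules and the principal block of a group with a cyclic normal
Sylow subgroup, and then quotes the cyclic case from~\cite{CCM}. For $p=2$, it
identifies the principal block and quotes~\cite[Corollary~4.25]{CW1}. Most of the
difficulty lies in that corollary, whose upper bound is obtained by working
through the string and band modules of Ringel's classification~\cite{Ringel}.
We are not aware of any other proof.

The proof below uses none of these results. Its main step,
Proposition~\ref{pr:presentation}, takes an arbitrary module $M$ for a dihedral
$2$-group, adjoins the fixed points of $M$ to a set of generators, and looks at
the module of relations. The group is generated by two involutions $x$ and $y$,
and a one-line calculation shows that the relations are the direct sum of a part
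fixed by $x$ and a part fixed by $y$. The nilpotent operator $x+y$ interchanges
the two parts, so its Jordan blocks can be chosen to be submodules. After that,
the upper bound is a matter of counting dimensions. For odd $p$ the same
Jordan form argument applies to $M$ itself, and one module gives the lower bound
at all primes.

Several of the ideas have earlier sources. The plan of placing $M$ in a triangle
with a sum of suspensions of $k$ and a sum of uniserial modules is that
of~\cite[Section~4.6]{CW1}; our contribution is to produce such a triangle without
knowing anything about $M$. Resolutions of a similar kind were used by Erdmann,
Holm, Iyama and Schr\"oer~\cite{EHIS} to bound the representation dimension of
special biserial algebras; see also~\cite[5.10]{Ringel2}. The estimate for odd
$p$ follows the one for cyclic groups in~\cite{CCM}. For $p=2$, the module and
the ghosts in our lower bound are those of~\cite[Sections~4.5 and~4.6]{CW1}, and
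ghosts of this type already appear in~\cite[Lemma~2.3]{BCCM}. We verify that they
are ghosts by noting that a nilpotent endomorphism of a line is zero.

\medskip

The paper is arranged as follows. Section~\ref{se:background} contains three
standard lemmas, with proofs. The upper bounds are in Section~\ref{se:upper} and
the lower bound is in Section~\ref{se:lower}, where the proof of
Theorem~\ref{th:main} ends. Section~\ref{se:related} is a supplement which
reproves the two other theorems of~\cite{CW2} about dihedral groups: at the prime
$2$ the simple ghost number agrees with the ghost number, and the strong ghost
number of a non-cyclic dihedral $2$-group is $2$ or $3$. We do not treat the
results of~\cite{CW2} about other families of groups.

\section{Background}\label{se:background}

Here we collect the formal properties of lengths (Section~\ref{ss:length}), reduce
to the case $n=m$ (Section~\ref{ss:reduction}), and recall a graded form of the
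Jordan decomposition (Section~\ref{ss:jordan}). Beyond these, we assume only
textbook facts~\cite{Benson,Brown}: the triangulated structure of $\StMod{kG}$,
the self-injectivity of $kG$, Shapiro's lemma, the Tate cohomology of a cyclic
group, and the fact that the group algebra of a $p$-group is local with a
one-dimensional socle. Modules are left modules, and $\stmod{kG}$ is the full
subcategory of those stably isomorphic to finitely generated ones.

\subsection{Lengths}\label{ss:length}

The \dfn{length} $\len(M)$ of a module $M$ is the least $r \geq 0$ such that every
composite of $r$ ghosts in $\StMod{kG}$ starting at $M$ is zero, or $\infty$ if
there is no such $r$. The empty composite is the identity, so the modules of
length $0$ are the projective ones. This is the generating length of~\cite{CW1}.
A bound on the lengths of all finitely generated modules is also a bound on the
ghost number.

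\begin{lem}\label{le:length}
Lengths have the following properties.
\begin{enumerate}[(i)]
\item $\len(k) \leq 1$, $\len(\Omega M) = \len(M)$, and
      $\len(M \oplus M') = \max(\len(M),\len(M'))$.
\item In a short exact sequence, the length of each term is at most the sum of
      the lengths of the other two.
\item If $M$ has $j$ composition factors, each of length at most $1$, then
      $\len(M) \leq j$.
\end{enumerate}
\end{lem}

\begin{proof}
A ghost out of $k$ kills the identity of $k$, and so is zero. The rest of (i)
holds because the ghosts form an ideal closed under $\Omega^{\pm 1}$.
For (ii), rotating the associated triangle lets us consider only the middle term
of a triangle $M' \to M \to M'' \to \Omega^{-1}M'$. A composite $\phi$ of
$\len(M')$ ghosts starting at $M$ vanishes on $M'$, and hence factors through
$M''$. Following $\phi$ by $\len(M'')$ further ghosts therefore gives zero.
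Part (iii) follows from (ii) by induction.
\end{proof}

\subsection{Removing a normal subgroup of order prime to $p$}\label{ss:reduction}

We use the presentation
$D_{2n} = \langle g,y \mid g^n = y^2 = 1,\ ygy = g^{-1} \rangle$.

\begin{lem}\label{le:reduction}
In the setting of Theorem~\ref{th:main}, the algebras $kD_{2n}$ and $kD_{2m}$ have
the same ghost number.
\end{lem}

\begin{proof}
The subgroup $O = \langle g^m \rangle$ is normal, has order prime to $p$, and has
quotient $D_{2m}$. So $e = |O|^{-1}\sum_{h \in O} h$ is a central idempotent with
$e\,kD_{2n} \iso kD_{2m}$, and the decomposition $M = eM \oplus (1-e)M$ gives
\begin{equation}\label{eq:product}
\StMod{kD_{2n}} \simeq \StMod{kD_{2m}} \times \StMod{(1-e)kD_{2n}}.
\end{equation}
The trivial module lies in the first factor. Hence $\thick k$, and the ghosts in
it, are the same for the two groups.
\end{proof}

\subsection{Graded Jordan form}\label{ss:jordan}

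\begin{lem}\label{le:jordan}
Let $V = V_0 \oplus V_1$ be a finite-dimensional vector space, and let $T$ be a
nilpotent operator with $TV_0 \subseteq V_1$ and $TV_1 \subseteq V_0$. Then $V$ is
a direct sum of subspaces of the form $\mathrm{span}(v,Tv,T^2v,\dots)$, with each
$v$ in $V_0$ or in $V_1$.
\end{lem}

\begin{proof}
Suppose that $V \neq 0$, and let $j$ be least with $T^j = 0$. Choose a homogeneous
$v$ with $T^{j-1}v \neq 0$, and a functional $\lambda$, vanishing on $V_0$ or on
$V_1$, with $\lambda(T^{j-1}v) \neq 0$. The subspace
$W = \bigcap_{i<j} \ker(\lambda T^i)$ is graded and $T$-stable, and has
codimension at most $j$. It contains no vector $c_sT^sv + \dots + c_{j-1}T^{j-1}v$
with $c_s \neq 0$, since $\lambda T^{j-1-s}$ is non-zero on such a vector. Thus
$V = \mathrm{span}(v,\dots,T^{j-1}v) \oplus W$, and we apply induction to $W$.
\end{proof}

\section{Upper bounds}\label{se:upper}

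In this section and the next, $m$ is a power of $p$, $G = D_{2m}$, $A = kG$ and
$C = \langle g \rangle$. We bound the length of every finitely generated
$A$-module, first for odd $p$ and then for $p=2$.

\subsection{Dihedral groups at an odd prime}\label{ss:odd}

\begin{pro}\label{pr:odd}
Let $p$ be odd. Then every simple $A$-module is stably isomorphic to $k$ or
$\Omega^2 k$, and every finitely generated $A$-module has length at most
$\lfloor m/2 \rfloor$.
\end{pro}

\begin{proof}
In the local algebra $kC$, the element $T = g - g^{-1} = g^{-1}(g+1)(g-1)$ is a
unit multiple of $g-1$. Therefore $kC = k[T]/(T^m)$, and $A$ is generated by $T$
and $y$, which satisfy $yT = -Ty$. Put $e_\pm = (1 \pm y)/2$. The projective
module $Ae_\pm$ has basis $T^ie_\pm$, for $0 \leq i < m$, and $y$ acts on
$T^ie_\pm$ by $\pm(-1)^i$. So the only composition factors of $A$ are $k$ and the
sign representation $k_-$. As $m$ is odd, right multiplication by $T$ gives an
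exact sequence
\[
0 \lra k_- \lra Ae_- \lra Ae_+ \lra k \lra 0 .
\]
This proves the first claim, and shows that simple modules have length at
most~$1$.

Now grade a finitely generated module by the eigenspaces of $y$, and apply
Lemma~\ref{le:jordan} to $T$. Each resulting summand $U$ is a submodule generated
by an eigenvector of $y$, so there is an exact sequence
$0 \to U' \to Ae_\pm \to U \to 0$. By Lemma~\ref{le:length},
\[
\len(U) = \len(U') \leq \min(\dim U, \dim U') \leq \lfloor m/2 \rfloor . \qedhere
\]
\end{proof}

\subsection{Dihedral groups at the prime $2$}\label{ss:two}

Let $p=2$. The involutions $x = gy$ and $y$ generate $G$, so the algebra $A$ is
generated by $X = x-1$ and $Y = y-1$, and $X^2 = Y^2 = 0$. The radical of $A$ is
the augmentation ideal $J = XA + YA = AX + AY$, and the socle is spanned by
$\sigma = \sum_{h \in G} h$. Let $B$ be the quotient algebra $A/k\sigma$. As a
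module, $B$ is stably isomorphic to $\Omega^{-1}k$.

Since $A$ is free of rank $m$ over $k\langle x \rangle$ and over
$k\langle y \rangle$, each of $XA$ and $YA$ has dimension $m$ and contains
$\sigma$. Their sum has dimension $2m-1$, so their intersection is $k\sigma$. The
same is true of $AX$ and $AY$. Thus
\begin{equation}\label{eq:split}
JB = XB \oplus YB = BX \oplus BY, \qquad \dim BX = \dim BY = m-1 .
\end{equation}
The first decomposition is one of vector spaces, and the second is one of left
modules.

\begin{pro}\label{pr:presentation}
Let $p=2$, let $M$ be a finitely generated $A$-module with no non-zero free
summand, and let $S = M^G$. Then there is an exact sequence
\[
0 \lra K \lra B^{\oplus d} \oplus S \lra M \lra 0
\]
in which $K$ is a direct sum of quotients of $BX$ and of $BY$.
\end{pro}

\begin{proof}
If $\sigma v \neq 0$ for some $v \in M$, then the map $a \mapsto av$ is injective
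on the socle of $A$, so it embeds the injective module $A$ in $M$ as a summand.
Hence $\sigma M = 0$, and $M$ is a $B$-module. Lift a basis of $M/(JM+S)$ to $M$,
and let $\pi \colon F = B^{\oplus d} \to M$ send the standard basis to these lifts.
The map $F \oplus S \to M$ is onto by Nakayama's lemma, and its kernel is
isomorphic to $K = \pi^{-1}(S)$. Because the lifts are independent modulo $JM+S$,
we have $K \subseteq JF$, and $JF = XF \oplus YF$ by~\eqref{eq:split}.

Write an element of $K$ as $u = Xa + Yb$. Since $X^2 = Y^2 = 0$ and
$\pi(u) \in S$,
\[
X\pi(Xa) = 0 \qquad\text{and}\qquad Y\pi(Xa) = Y\pi(u) = 0 .
\]
So $\pi(Xa) \in S$, that is, $Xa \in K$. This shows that
\[
K = (K \cap XF) \oplus (K \cap YF).
\]
Let $T = X+Y$, which is nilpotent since it lies in $J$. On the first summand $X$
acts as $0$ and $Y$ acts as $T$, and on the second it is the other way around. In
particular, $T$ carries each summand into the other. By Lemma~\ref{le:jordan}, $K$
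is a direct sum of subspaces $U = \mathrm{span}(v,Tv,\dots)$ with $v$ in $XF$ or
$YF$. Each of $X$ and $Y$ sends $T^iv$ to either $0$ or $T^{i+1}v$, so $U$ is the
submodule $Bv$. If $v = Xa$, then $b \mapsto ba$ maps $BX$ onto $U$, and similarly
if $v \in YF$.
\end{proof}

\begin{pro}\label{pr:two}
Let $p=2$. Then every finitely generated $A$-module has length at most
$\lfloor m/2 \rfloor + 1$.
\end{pro}

\begin{proof}
We use Lemma~\ref{le:length} throughout. Both $B$ and $k$ have length at most $1$,
so the sequence $0 \to JB \to B \to k \to 0$ shows that $JB$, and hence its
summands $BX$ and $BY$, have length at most $2$. Let $U$ be a non-zero quotient of
$BX$ or $BY$, of dimension $j$. Then $m > 1$, so $m$ is even. The kernel of the
quotient map has dimension $m-1-j$, and so
\[
\len(U) \leq \min\bigl(j,\ 2 + (m-1-j)\bigr) \leq \lfloor (m+1)/2 \rfloor
        = \lfloor m/2 \rfloor .
\]
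Free summands do not affect length, so it is enough to consider a module $M$ as in
Proposition~\ref{pr:presentation}. There the left-hand term has length at most
$\lfloor m/2 \rfloor$ and the middle term has length at most $1$.
\end{proof}

\section{The lower bound}\label{se:lower}

We now exhibit long composites of ghosts, with $p$ arbitrary and $m \geq 2$. Put
$t = g-1$ and $j = \lfloor m/2 \rfloor$, so that $kC = k[t]/(t^m)$. Since $C$ is
normal, $tA = At$, and so
\[
N = A/t^jA
\]
is an algebra of dimension $2j$. As an $A$-module, it is induced from the
$kC$-module $V = k[t]/(t^j)$.

\begin{lem}\label{le:N}
Right multiplication by a nilpotent element of $N$ is a ghost $N \to N$, and no
non-zero endomorphism of the module $N$ is stably trivial.
\end{lem}

\begin{proof}
By Shapiro's lemma, $\hH^i(G,N) \iso \hH^i(C,V)$. The norm element $t^{m-1}$ of
$kC$ kills $V$, so $\hH^i(C,V)$ is the kernel or the cokernel of $t$ on $V$,
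according to the parity of $i$. Thus $\hH^i(G,N)$ is one-dimensional for every
$i$, and a nilpotent endomorphism of $N$ must act on it as zero.

Next, consider a composite $N \to P \to N$ with $P$ projective, and hence free over
$k[t]/(t^m)$. The image of the first map is killed by $t^j$, so it lies in
$t^{m-j}P$. The second map sends this into $t^{m-j}N$, which is zero because
$m-j \geq j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:reduction} we may assume that $n=m$. The upper bounds are
Propositions~\ref{pr:odd} and~\ref{pr:two}. If $m=1$, then $p=2$, and the ghost
number is at least $1$ because $k$ is not projective. So let $m \geq 2$.

Every simple module is in $\thick k$: for odd $p$ this is part of
Proposition~\ref{pr:odd}, and for $p=2$ the only simple module is $k$. Hence $N$
is in $\thick k$. If a product $a_1 \cdots a_r$ of nilpotent elements of $N$ is
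non-zero, then by Lemma~\ref{le:N} right multiplication by this product is a
stably non-trivial composite of $r$ ghosts, and the ghost number is at least
$r+1$.

For odd $p$, the product $t^{j-1} \neq 0$ gives the lower bound $j$. For $p=2$,
the algebra $N$ is spanned by the alternating words in $X$ and $Y$. Only $2j-1$ of
these words have fewer than $j$ letters, whereas $\dim N = 2j$. So some word with
at least $j$ letters is non-zero in $N$, which gives the lower bound $j+1$.
\end{proof}

\section{Simple ghosts and strong ghosts}\label{se:related}

This section is not needed for Theorem~\ref{th:main}. Following~\cite{CW2}, call a
map $f$ a \dfn{simple ghost} if $\sHom(\Omega^iE,f) = 0$ for all $i$ and all simple
modules $E$, and a \dfn{strong ghost} if the same holds for all permutation
modules $E = k[G/H]$. The latter means that $f$ is a ghost on every subgroup. The
\dfn{simple} and \dfn{strong ghost numbers} are the nilpotency indices of these two
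ideals in $\stmod{kG}$. Each ideal has its own notion of length, for which the
relevant modules $E$ have length at most $1$, and Lemma~\ref{le:length} holds with
the same proof. From now on, $p=2$.

\subsection{The simple ghost number}

\begin{thm}[{\cite[Theorem~4.21]{CW2}}]
Let $n = ml$ with $m$ a power of $2$ and $l$ odd, and let $k$ be a field of
characteristic $2$ containing a primitive $l$-th root of unity. Then the simple
ghost number of $kD_{2n}$ is $\lfloor m/2 \rfloor + 1$.
\end{thm}

\begin{proof}
The first factor of~\eqref{eq:product} has $k$ as its only simple module, so it
contributes $\lfloor m/2 \rfloor + 1$ by Theorem~\ref{th:main}. On a finitely
generated module $M$ in the second factor, the eigenvalues of $g$ are $l$-th roots
of unity $\zeta \neq 1$, and $y$ interchanges the generalized eigenspaces for
$\zeta$ and $\zeta^{-1} \neq \zeta$. So $M$ is a direct sum of modules
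$M_{\zeta,j}$ induced from the $k\langle g \rangle$-modules $k[g]/(g-\zeta)^j$,
with $1 \leq j \leq m$. Now $M_{\zeta,1}$ is simple, $M_{\zeta,m}$ is projective,
and $M_{\zeta,j}$ is a quotient of $M_{\zeta,m}$ with $j$ composition factors.
Its length with respect to simple ghosts is therefore at most
$\min(j,m-j) \leq \lfloor m/2 \rfloor$.
\end{proof}

\subsection{The strong ghost number}

In~\cite{CW2}, the upper bound in the next theorem is proved using string and band
modules and several applications of the octahedral axiom. Given
Proposition~\ref{pr:presentation}, one short exact sequence is enough.

\begin{thm}[{\cite[Theorem~6.7]{CW2}}]
Let $k$ be a field of characteristic $2$, and let $m \geq 2$ be a power of $2$.
Then the strong ghost number of $kD_{2m}$ is $2$ or $3$.
\end{thm}

\begin{proof}
For the lower bound we quote, as~\cite{CW2} does, the theorem of Carlson, Chebolu
and Min\'a\v{c}~\cite[Theorem~3.3]{strong}: all strong ghosts in $\stmod{kG}$
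vanish if and only if the Sylow $p$-subgroup of $G$ is $C_2$, $C_3$ or $C_4$.

For the upper bound, we keep the notation of Section~\ref{ss:two}, including
$T = X+Y$, and measure length with respect to strong ghosts. Call a module a
\dfn{chain} if it is generated by one vector $v$ that is killed by $X$ or by $Y$.
The quotients of $BX$ and $BY$ are chains, so by
Proposition~\ref{pr:presentation} it suffices to show that chains have length at
most $2$.

A chain $W$ is spanned by $v, Tv, T^2v, \dots$, which are killed alternately by
$X$ and by $Y$. So its submodules are the $T^iW$, and these are again chains. The
chains with $Xv=0$ are the quotients of $A/AX = k[G/\langle x \rangle]$, and there
is exactly one of each dimension up to $m$. Let $h = m/2$. The one of dimension
$h$ is the permutation module $k[G/\langle x,g^h \rangle]$. The same statements
hold with $y$ in place of $x$, so chains of dimension $h$ have length at most $1$.

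For $0 \leq i \leq h$ and a chain $W$ of dimension $h+i$, there is an exact
sequence
\[
0 \lra T^iW \lra W \oplus (T^iW/T^hW) \lra W/T^hW \lra 0
\]
whose outer terms are chains of dimension $h$. Both summands of the middle term
therefore have length at most $2$. The first is an arbitrary chain of dimension
$h+i$, and the two choices of $W$ make the second an arbitrary chain of dimension
$h-i$.
\end{proof}

\begin{rmk}
Like the original argument, this one does not decide between $2$ and $3$ when
$m \geq 4$.
\end{rmk}

\end{document}
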